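\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caF}{\mathcal{F}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caP}{\mathcal{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\mic}{\mathrm{mic}}
\newcommand{\eps}{\epsilon}
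\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[real and $p$-adic Kazhdan-Lusztig polynomials]
{a short proof of the comparison of real and $p$-adic
Kazhdan-Lusztig polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda$ be an integral semisimple element of the Lie algebra of a
complex reductive group, and let $L$ be its centralizer. Barchini and Trapa
map the eigenspace $\frg(-1)$ of $\ad(\lambda)$ to a partial flag variety, and
compare the intersection homology and characteristic cycles of $L$ orbit
closures with those of orbit closures for a symmetric subgroup $K$. We derive
their comparison from one elementary fact: the $K$ saturation of the image has
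an open subset which is the product of $\frg(-1)$ and an affine space. Their
statement presupposes that distinct $L$ orbits land in distinct $K$ orbits. We
show that this can fail in $\GL(8)$, prove the theorem in a form that does not
need it, and give a criterion for it to hold.
\end{abstract}

\maketitle

\section{introduction}

The purpose of this paper is to give a short proof of the main theorem of
Barchini-Trapa \cite[Theorem 3.1]{bt}, which appears below as Theorem
\ref{t:main}. That theorem identifies polynomials governing the composition
series of standard modules for a split $p$-adic group \cite{lu} with
polynomials that do the same for a real group \cite{abv}. It also identifies
the microlocal multiplicities which define micro-packets on the two sides.

To describe it, let $\lambda$ be an integral semisimple element of the Lie
algebra $\frg$ of a complex reductive group $G$. The $p$-adic polynomials come
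from the orbits of the centralizer $L$ of $\lambda$ on the eigenspace
$\frg(-1)$. The real ones come from the orbits of a symmetric subgroup $K$ on
a partial flag variety $\caP=G/P$. Given a suitable ordered collection
$\mathscr P$ of parabolic subalgebras, a product of exponentials defines a map
$\eps:\frg(-1)\to\caP$. Pulling back local systems along $\eps$ gives a map
$\varphi$ on parameters, and the principal assertion is that
\begin{equation}\label{e:intro}
P_{\psi,\gamma}=P_{\varphi(\psi),\varphi(\gamma)}.
\end{equation}

The argument of \cite{bt} proceeds one orbit at a time. It computes the
dimension of each $K$ orbit meeting the image of $\eps$ by means of a variety
of Bott-Samelson type. It then passes to the orbits of a third group
$K\cap\bar P$, using the structure of the component groups of stabilizers in
$K$, and reaches $\frg(-1)$ through an induced bundle. We treat all orbits at
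once. Let $\bar U$ be the unipotent radical opposite to $P$, and put
$N=K\cap\bar U$. We show in two paragraphs (Proposition \ref{p:open}) that
\[
N\times\frg(-1)\longrightarrow K\cdot\eps(\frg(-1)),\qquad
(n,x)\mapsto n\cdot\eps(x),
\]
is an open immersion. The invariants in question are local and are unaffected
by a smooth factor, so the theorem follows. No dimension estimate, auxiliary
variety or intermediate parameter set is needed.

One correction to \cite{bt} is unavoidable. The definition of $\varphi$ there
relies on the assertion, made in \cite[Definition 2.2]{bt}, that $\eps$
induces an injection on orbits for every ordering of $\mathscr P$. This
assertion is false; see Example \ref{ex:gl8}. We therefore define $\varphi$
using the \emph{dense} $L$ orbit in the preimage of a $K$ orbit, and we prove
the theorem for every $G$, every $\mathscr P$ and every ordering. Whenever the
map on orbits is injective, this gives exactly the statement of \cite{bt}.
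Whenever it is not, the map $\varphi$ of \cite{bt} is ambiguous, and the
microlocal identity as printed there fails however the ambiguity is resolved
(Remark \ref{r:sharp}).

Several ingredients come from earlier work. The map $\eps$ is due to Barchini
and Trapa, who treated $\lambda=\rho^\vee$ in \cite{bt0}; the case of $\GL(n)$
with its standard ordering is due to Ciubotaru-Trapa \cite{ct}. The product
structure of $N\cdot\eps(\frg(-1))$, which we reprove, is in substance
\cite[Lemma 4.2 and Proposition 4.6]{bt}. What shortens the proof is the
direct observation that the closure of this set is $K$ stable. The reasoning
behind it is the familiar one by which a product of big cells is dense in a
Bott-Samelson variety. The model for Proposition \ref{p:open} is Zelevinsky's
realization of $\frg(-1)$, for $\GL(n)$, as an open subset of a Schubert
variety \cite{zel,lm}. The recent comparisons of Deng-Huang-Xu-Zhao
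\cite{dhxz1,dhxz2} go in the opposite direction, from real parameters to
$p$-adic parameters for a larger group, and are not used here.

The proof is entirely contained in Section \ref{s:proof}, and it uses no
result of \cite{bt} or \cite{bt0}. The last two sections are complements.
Section \ref{s:twostep} notes that the same proof covers the two-step case,
which is handled separately in \cite{bt}. Section \ref{s:inj} gives a
criterion for injectivity on orbits, and verifies it for regular $\lambda$ and
for a natural ordering in each classical group.

\section{the map on orbits}\label{s:orbits}

Throughout, $G$ is a connected complex reductive group and $\lambda\in\frg$ is
a semisimple element such that $\ad(\lambda)$ has integer eigenvalues. Denote
the eigenspaces by $\frg(i)$, and set
\[
\frl=\frg(0),\quad \fru=\bigoplus_{i>0}\frg(i),\quad
\bar\fru=\bigoplus_{i<0}\frg(i),\quad \frp=\frl\oplus\fru,\quad
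\frk=\bigoplus_i\frg(2i).
\]
The corresponding connected subgroups are $L$, $U$, $\bar U$, $P$ and $K$.
Thus $L$ is the centralizer of $\lambda$, and $K=(G^\theta)^\circ$, where
$\theta$ is conjugation by $\exp(\pi\sqrt{-1}\,\lambda)$. Let
$\caP=G\cdot\frp\simeq G/P$. There are finitely many $K$ orbits on $\caP$, and
finitely many $L$ orbits on $\frg(-1)$ \cite{vi}.

Let $\mathscr P=(\frp_1,\dots,\frp_\ell)$ be a sequence of parabolic
subalgebras containing $\frp$, with parabolic subgroups $P_1,\dots,P_\ell$,
and assume
\begin{equation}\label{e:key}
\frg(-1)=\bigoplus_{i=1}^{\ell}\,(\frp_i\cap\bar\fru).
\end{equation}
This is hypothesis (2.2) of \cite{bt}, since $\frp_i\cap\bar\fru$ lies in the
Levi factor of $\frp_i$ containing $\frl$. The summands are required there to
be nonzero, but we do not need this.

\begin{definition}\label{d:eps}
Decompose $x\in\frg(-1)$ as $x_1+\dots+x_\ell$ with
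$x_i\in\frp_i\cap\frg(-1)$, and put
\[
e(x)=\exp(x_1)\cdots\exp(x_\ell)\in\bar U,\qquad
\eps(x)=e(x)\cdot\frp,\qquad Y=K\cdot\eps(\frg(-1)).
\]
The map $\eps$ commutes with the action of $L\subset K$. So each $L$ orbit
$\caO$ determines a $K$ orbit $Q_\caO=K\cdot\eps(\caO)$, and every $K$ orbit
on $Y$ is of this form.\qed
\end{definition}

\begin{example}\label{ex:gl8}
The map $\caO\mapsto Q_\caO$ need not be injective. Let
$E=E_0\oplus\dots\oplus E_4$ have basis $a_0,a_1,a_2,a_3,b_1,b_2,b_3,b_4$,
where the subscript of a vector indicates its summand. Take $G=\GL(E)$, and
let $\lambda$ act on $E_i$ by $4-i$. Then $P$ is the stabilizer of the flag
$(E_0\oplus\dots\oplus E_i)_i$, and
\[
K=\GL(E_0\oplus E_2\oplus E_4)\times\GL(E_1\oplus E_3).
\]
Put $\frq_i=\frp\oplus\Hom(E_{i-1},E_i)$. The sequence
$\mathscr P=(\frq_1,\frq_3,\frq_2,\frq_4)$ satisfies \eqref{e:key}. If
$x\in\frg(-1)$ has blocks $X_i:E_{i-1}\to E_i$, then
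\[
e(x)=(1+X_1)(1+X_3)(1+X_2)(1+X_4)=1+x+X_3X_2.
\]
Define $x(t)\in\frg(-1)$ by
\[
a_0\mapsto a_1\mapsto a_2\mapsto a_3\mapsto tb_4,\qquad
b_1\mapsto b_2\mapsto b_3\mapsto b_4\mapsto0.
\]
Since $x(0)^4=0$ and $x(1)^4\ne0$, the elements $x(0)$ and $x(1)$ lie in
different $L$ orbits. The flag $\eps(x(t))$ is
\begin{align*}
F_0&=\langle a_0+a_1\rangle,&
F_1&=F_0+\langle a_1+a_2+a_3,\ b_1+b_2+b_3\rangle,\\
F_2&=F_1+\langle a_1,\ b_1\rangle,&
F_3(t)&=F_2+\langle a_3+tb_4,\ b_3+b_4\rangle.
\end{align*}
Let $k\in K$ send $a_2$ to $a_2-b_2$ and $a_3$ to $a_3-b_1-b_3$, and fix the
other six basis vectors. Then
\begin{align*}
k(a_1+a_2+a_3)&=(a_1+a_2+a_3)-(b_1+b_2+b_3),\\
k(a_3)&=(a_3+b_4)-(b_3+b_4)-b_1.
\end{align*}
So $k$ preserves $F_0$, $F_1$ and $F_2$, and carries $F_3(0)$ to $F_3(1)$.
That is, $k\cdot\eps(x(0))=\eps(x(1))$.\qed
\end{example}

\section{statement of the theorem}\label{s:main}

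\subsection{Notation}
We keep the notation of \cite{bt}. If a group $H$ has finitely many orbits on
a smooth variety $X$, then $\Xi(H,X)$ is the set of pairs $\gamma=(Q,\caL)$,
where $Q$ is an orbit and $\caL$ is an irreducible equivariant local system on
$Q$, taken up to isomorphism. Put $d(\gamma)=\dim Q$. Let $\con(\gamma)$ be
the extension of $\caL$ by zero, and let $\per(\gamma)=\IC(Q,\caL)$ be the
perverse intermediate extension of $\caL[d(\gamma)]$.

The polynomial $P_{\psi,\gamma}\in\bbZ[q]$ records multiplicities in the
cohomology sheaves of $\per(\gamma)$, with degrees normalized so that
$P_{\gamma,\gamma}=1$:
\[
P_{\psi,\gamma}=\sum_i\,
\bigl[\caH^{i-d(\gamma)}(\per(\gamma)):\con(\psi)\bigr]\,q^i .
\]
The geometric multiplicity matrix is defined by the identity
$[\per(\gamma)]=\sum_\psi(-1)^{d(\psi)}C^g_{\psi,\gamma}[\con(\psi)]$ in the
Grothendieck group. Equivalently,
\begin{equation}\label{e:C}
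C^g_{\psi,\gamma}=(-1)^{d(\gamma)-d(\psi)}P_{\psi,\gamma}(-1).
\end{equation}
The characteristic cycle of an equivariant perverse sheaf $\caF$ is written
\[
\CC(\caF)=\sum_Q m^\mic_Q(\caF)\,\bigl[\,\overline{T^*_QX}\,\bigr],
\]
with signs chosen so that the multiplicities are nonnegative.

\subsection{The comparison}

\begin{theorem}\label{t:main}
Let $\mathscr P$ be any sequence satisfying \eqref{e:key}, and put
$d_0=\dim(\frk\cap\bar\fru)$. Then $Y$ is a smooth locally closed subvariety
of $\caP$, and the following hold.
\begin{enumerate}
\item[(a)] For each $K$ orbit $Q$ on $Y$, the preimage $\eps^{-1}(Q)$ is
smooth and irreducible of dimension $\dim Q-d_0$. It contains a unique dense
$L$ orbit $\caO_Q$, and
\[
\varphi(Q,\caL)=\bigl(\caO_Q,\ \eps^*\caL|_{\caO_Q}\bigr)
\]
defines an injection $\varphi:\Xi(K,Y)\to\Xi(L,\frg(-1))$.
\item[(b)] For all $\psi,\gamma\in\Xi(K,Y)$,
\[
P_{\psi,\gamma}=P_{\varphi(\psi),\varphi(\gamma)}
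\qquad\text{and}\qquad
C^g_{\psi,\gamma}=C^g_{\varphi(\psi),\varphi(\gamma)}.
\]
\item[(c)] For all $\gamma\in\Xi(K,Y)$ and all $L$ orbits $\caO$ on
$\frg(-1)$,
\[
m^\mic_\caO(\per(\varphi(\gamma)))=
\begin{cases}
m^\mic_{Q_\caO}(\per(\gamma))&\text{if $\caO$ is dense in $\eps^{-1}(Q_\caO)$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{theorem}

\noindent Two remarks explain how this statement is related to the one in
\cite{bt}.

\begin{remark}\label{r:same}
Suppose $\caO\mapsto Q_\caO$ is injective, as the definition of $\varphi$ in
\cite{bt} requires. Then $\eps^{-1}(Q_\caO)=\caO$ for every $\caO$. Hence
$\varphi(Q_\caO,\caL)=(\caO,\eps^*\caL)$ is the map defined there, and the
second case of (c) never occurs. Parts (b) and (c) are then precisely the
three identities of \cite[Theorem 3.1]{bt}.\qed
\end{remark}

\begin{remark}\label{r:sharp}
Suppose instead that some $\eps^{-1}(Q)$ contains more than one $L$ orbit, and
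let $\gamma$ be the trivial local system on $Q$. Since
$m^\mic_Q(\per(\gamma))=1$, the microlocal identity of \cite{bt} would require
$m^\mic_\caO(\per(\varphi(\gamma)))=1$ for every $\caO\subset\eps^{-1}(Q)$. If
$\varphi(\gamma)$ is placed on $\caO_Q$, this fails at the other orbits, by
(c). If it is placed on a smaller orbit, it fails at $\caO_Q$, which is then
outside the support.

By (a), the dimension formula of \cite[Proposition 4.3]{bt} also holds only
for the orbits $\caO_Q$. In the notation of that proof, the step which fails
is the inequality $\dim(K\cdot\iota(\caO))\le\dim(K/K\cap P)+\dim\caO$.\qed
\end{remark}

\section{proof of theorem \ref{t:main}}\label{s:proof}

\subsection{An open subset of $Y$}
Closed subgroups of $\bar U$ are connected, so
$H\cap\bar U=\exp(\frh\cap\bar\fru)$ for every closed subgroup $H$ of $G$. In
particular $N=K\cap\bar U$ is an affine space of dimension $d_0$.

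\begin{prop}\label{p:open}
The set $Y$ is a smooth locally closed subvariety of $\caP$, and
\[
j:N\times\frg(-1)\longrightarrow Y,\qquad j(n,x)=n\cdot\eps(x),
\]
is an open immersion.
\end{prop}

\begin{proof}
Let $M$ be the image of $j$, and identify $\bar U$ with the open cell
$\bar U\cdot\frp$ of $\caP$. For $u\in\bar U$, let $r(u)$ be the component of
$\log u$ in $\frg(-1)$. Brackets in $\bar\fru$ have degree at most $-2$, so
$r:\bar U\to\frg(-1)$ is a homomorphism. It is trivial on $N$, and
$r(e(x))=x$. Therefore $j$ is an isomorphism onto the closed subvariety
\[
M=\{u\in\bar U\mid u\,e(r(u))^{-1}\in N\}
\]
of the open cell, with inverse $u\mapsto(u\,e(r(u))^{-1},r(u))$. In particular
$M$ is smooth, and is open in its closure $\overline M$ in $\caP$.

We claim that $\overline M$ is $K$ stable. Let $H$ be one of the groups
$K,P_1,\dots,P_\ell$. It is connected and
$\frh=(\frh\cap\bar\fru)\oplus(\frh\cap\frp)$, so $(H\cap\bar U)(H\cap P)$ is
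dense in $H$. Hence, if $Z\subset\caP$ is a subset whose closure is $P$
stable, then
\[
\overline{(H\cap\bar U)\cdot Z}
=\overline{(H\cap\bar U)(H\cap P)\cdot\overline Z}
=\overline{H\cdot\overline Z}
\]
is $H$ stable. Now \eqref{e:key} gives
\begin{equation}\label{e:M}
M=(K\cap\bar U)(P_1\cap\bar U)\cdots(P_\ell\cap\bar U)\cdot\frp .
\end{equation}
Start with $Z=\{\frp\}$ and apply the preceding observation to the factors
from right to left. This is possible because each $P_i$ contains $P$, and the
last step proves the claim. Thus $Y=K\cdot M$ is the union of the smooth open
subsets $k\cdot M$ of $\overline M$, and the proposition follows.
\end{proof}

\subsection{Standard facts}
We use three general facts about complex varieties. In them, $S$ is a smooth
irreducible locally closed subvariety of a smooth variety $X$, and $S'$ is a
nonempty Zariski open subset of $S$.
\begin{enumerate}
\item[(i)] The map $\pi_1(S')\to\pi_1(S)$ is surjective, since $S\setminus S'$
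has real codimension at least two.
\item[(ii)] For a local system $\caL$ on $S$, one has
$\IC(S,\caL)=\IC(S',\caL|_{S'})$. The formation of $\IC$ commutes with
restriction to open subsets of $X$, and
$\IC(N\times S,\bbC_N\boxtimes\caL)=\bbC_N[d_0]\boxtimes\IC(S,\caL)$
\cite[\S\S4.2--4.3]{bbd}.
\item[(iii)] The formation of $\CC$ commutes with restriction to open subsets
of $X$, and $\CC(\bbC_N[d_0]\boxtimes\caF)=[T^*_NN]\times\CC(\caF)$.
Microlocal multiplicities are unchanged by direct image under a closed
embedding of smooth varieties \cite[\S9.4]{ks}.
\end{enumerate}
By the last statement, it makes no difference whether the multiplicities along
orbits in $Y$ are computed in $Y$ or in $\caP$.

\subsection{Conclusion of the proof}
(a) Let $Q$ be a $K$ orbit on $Y$. It is smooth and irreducible, since $K$ is
connected. It is also $N$ stable, so
\begin{equation}\label{e:Q}
j^{-1}(Q)=N\times\eps^{-1}(Q).
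\end{equation}
By Proposition \ref{p:open}, this is isomorphic to a nonempty open subset of
$Q$. So $\eps^{-1}(Q)$ is smooth and irreducible of dimension $\dim Q-d_0$.
It is a finite union of $L$ orbits, so exactly one of them, $\caO_Q$, is open
and dense.

Since $N$ is contractible, (i) applied to $j(N\times\caO_Q)\subset Q$ shows
that $\eps$ induces a surjection $\pi_1(\caO_Q)\to\pi_1(Q)$. Therefore
pullback to $\caO_Q$ takes distinct irreducible local systems to distinct
irreducible local systems. For a connected group, irreducibility and
isomorphism of equivariant local systems on an orbit can be tested on the
underlying local systems, because the fundamental group of the orbit surjects
onto the component group of the stabilizer. So $\varphi$ is well defined and
injective.

\smallskip
(b) Write $\gamma=(Q,\caL)$ and $\varphi(\gamma)=(\caO_Q,\caL')$. Since $N$ is
contractible, $j^*\caL$ restricts to $\bbC_N\boxtimes\caL'$ on
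$N\times\caO_Q$. By (ii),
\begin{equation}\label{e:IC}
j^*\per(\gamma)\simeq\IC(N\times\caO_Q,\ \bbC_N\boxtimes\caL')
\simeq\bbC_N[d_0]\boxtimes\per(\varphi(\gamma)).
\end{equation}
Restrict to $\{1\}\times\frg(-1)$ and use $d(\gamma)=d(\varphi(\gamma))+d_0$.
For every $i$ we obtain
\[
\eps^*\caH^{i-d(\gamma)}(\per(\gamma))\simeq
\caH^{i-d(\varphi(\gamma))}(\per(\varphi(\gamma))).
\]
Now let $Q'$ be the orbit underlying $\psi$, and restrict this isomorphism to
$\caO_{Q'}$. By (a), pullback from $Q'$ to $\caO_{Q'}$ preserves the
multiplicity of each irreducible local system. So the coefficients of $q^i$ in
$P_{\psi,\gamma}$ and $P_{\varphi(\psi),\varphi(\gamma)}$ agree. The statement
about $C^g$ follows from \eqref{e:C}, since $\varphi$ lowers every dimension
by $d_0$.

\smallskip
(c) Take characteristic cycles in \eqref{e:IC}. By \eqref{e:Q}, the closure of
the conormal bundle of a $K$ orbit $Q'$ restricts under $j$ to
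$T^*_NN\times\overline{T^*_{\caO_{Q'}}\frg(-1)}$. So (iii) gives
\[
\CC(\per(\varphi(\gamma)))=\sum_{Q'\subset Y}m^\mic_{Q'}(\per(\gamma))\,
\bigl[\,\overline{T^*_{\caO_{Q'}}\frg(-1)}\,\bigr],
\]
which is (c).\qed

\begin{remark}\label{r:O}
The proof applies without change when $K$ is replaced by $P$. Then $N$ is
trivial, and $\eps$ is an open immersion of $\frg(-1)$ into a Schubert
variety. This gives the comparison with parabolic Kazhdan-Lusztig polynomials
of \cite[Remark 3.4]{bt}, with $\varphi$ again defined by dense orbits.\qed
\end{remark}

\section{the two-step case}\label{s:twostep}

The first member of $\mathscr P$ can be allowed to be larger. Replace
\eqref{e:key} by the weaker hypothesis
\begin{equation}\label{e:weak}
\begin{gathered}
\frg(-1)=\bigoplus_{i=1}^\ell\,(\frp_i\cap\frg(-1)),\\
\frp_1\cap\bar\fru\subset\frg(-1)\oplus\frg(-2),\qquad
\frp_i\cap\bar\fru\subset\frg(-1)\quad(i\ge2).
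\end{gathered}
\end{equation}
Definition \ref{d:eps} still makes sense.

\begin{theorem}\label{t:main2}
Proposition \ref{p:open} and Theorem \ref{t:main} hold under \eqref{e:weak}.
\end{theorem}

\begin{proof}
Hypothesis \eqref{e:key} was used only to obtain \eqref{e:M}. If
$u\in P_1\cap\bar U$, then $r(u)\in\frp_1\cap\frg(-1)$, and $u\exp(-r(u))$
lies in $P_1\cap\ker r=\exp(\frp_1\cap\frg(-2))\subset N$. Thus
$N(P_1\cap\bar U)=N\exp(\frp_1\cap\frg(-1))$, and \eqref{e:M} remains true.
\end{proof}

If $\frg(i)=0$ for $|i|>2$, we may take $\mathscr P=(\frg)$, so that
$e(x)=\exp(x)$. The map on orbits is then injective by Example \ref{ex:easy}
below, and we recover \cite[Theorem 5.1]{bt}.

\section{remarks on injectivity}\label{s:inj}

It remains to say when every $L$ orbit is of the form $\caO_Q$. Assume
\eqref{e:weak}, and for $x\in\frg(-1)$ put
\[
\sigma(x)=\theta(e(x))^{-1}e(x)
=\exp(x_\ell)\cdots\exp(x_1)\exp(x_1)\cdots\exp(x_\ell).
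\]

\begin{prop}\label{p:inj}
The map $\caO\mapsto Q_\caO$ is injective if and only if
$\Ad(\sigma(x))\xi=\xi$ for all $x\in\frg(-1)$ and $\xi\in\frg(1)$ with
$[x,\xi]=0$.
\end{prop}

\begin{proof}
Given $x$, put $Q=K\cdot\eps(x)$ and $S=\eps^{-1}(Q)$. Since $S$ is smooth and
irreducible, injectivity means that $L\cdot x$ is open in $S$ for every $x$.
Equivalently, every covector at $x$ conormal to $L\cdot x$ is conormal to $S$.
Use a nondegenerate invariant form to identify $\frg^*$ with $\frg$, and
$\frg(-1)^*$ with $\frg(1)$. As is well known, $\xi\in\frg(1)$ annihilates
$T_x(L\cdot x)=[\frl,x]$ exactly when $[x,\xi]=0$.

For $\xi\in\frg(1)$, define a function on the open cell by
$f(u\cdot\frp)=\langle\xi,r(u)\rangle$. Then $f(j(n,y))=\langle\xi,y\rangle$.
By \eqref{e:Q}, $\xi$ is conormal to $S$ at $x$ if and only if $df$ is
conormal to $Q$ at $\eps(x)$. Since $r$ is a homomorphism, $df$ is $\bar U$
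invariant. Its value at $\frp$ is $\xi\in(\frg/\frp)^*$, so its value at
$\eps(x)$ is $\Ad(e(x))\xi$. This is conormal to $Q$ if and only if it is
orthogonal to $\frk$, that is, negated by $\theta$. As $\theta\xi=-\xi$, the
condition reads $\Ad(\sigma(x))\xi=\xi$.
\end{proof}

\begin{example}\label{ex:easy}
If $\ell=1$, then $\sigma(x)=\exp(2x)$ and the criterion holds. It also holds
for every ordering when $\lambda$ is regular. In that case $x=\sum x_{-\alpha}$
and $\xi=\sum\xi_\alpha$ are sums of root vectors, with $\alpha$ running over
simple roots for the Borel subalgebra $\frp$, and
$[x,\xi]=\sum[x_{-\alpha},\xi_\alpha]$. The simple coroots are linearly
independent, so $[x,\xi]=0$ forces $\xi$ to commute with every $x_{-\alpha}$,
and hence with every $x_i$.\qed
\end{example}

\begin{example}\label{ex:classical}
Let $G$ be $\GL(W)$, $\Sp(W)$ or $\SO(W)$, other than the torus $\SO(2)$. For
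each $\lambda$ we give a sequence $\mathscr P$ satisfying \eqref{e:weak} for
which $\sigma$ is the Cayley transform
\[
c(x)=(1-x)^{-1}(1+x)=1+2x+2x^2+\cdots .
\]
Anything commuting with $x$ commutes with $c(x)$, so $\caO\mapsto Q_\caO$ is
injective for this sequence. Write $W_a$ for the $a$-eigenspace of $\lambda$.
The eigenvalues lie in one coset of $\bbZ$, and $\frp$ is the stabilizer of
the subspaces $W_{\ge b}=W_b\oplus W_{b+1}\oplus\cdots$ for $b$ in that coset.

For $\GL(W)$, attach to each eigenvalue $a$ the stabilizer of the $W_{\ge b}$
with $b\ne a$, and list these subalgebras by decreasing $a$. The corresponding
component of $x$ is its block $W_a\to W_{a-1}$. So $x_ix_{i'}=0$ for
$i\le i'$, and $e(x)=1+x$ as in \cite{ct}. Hence $\sigma(x)=c(x)$.

For $\Sp(W)$ and $\SO(W)$, the coset is $\bbZ$ or $\frac12+\bbZ$. Attach to
each eigenvalue $a>0$ the stabilizer of the $W_{\ge b}$ with $b\ne a,1-a$, and
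list these subalgebras by increasing $a$. The one attached to $a$ meets
$\bar\fru$ in the elements whose only nonzero blocks are $W_a\to W_{a-1}$ and
$W_{1-a}\to W_{-a}$, together with $W_1\to W_{-1}$ if $a=1$. Since $a=1$ can
only come first, \eqref{e:weak} holds. (The stronger hypothesis \eqref{e:key}
cannot always be met. For $\Sp(4)$ and $\lambda=(1,0)$, the subalgebra $\frp$
is maximal and $\frg(-1)$ and $\frg(-2)$ are both nonzero.)

We have $x_1^3=0$, so $\exp(2x_1)=c(x_1)$. For $i\ge2$, put
$y=x_1+\dots+x_{i-1}$ and $z=x_i$, and let $a>1$ be the eigenvalue attached to
$z$. Then $z^2=0$. Also $yzy=0$, because $z$ maps the image of $y$ into
$W_{-a}$, which $y$ kills. So in a nonzero word in $y$ and $z$, the letter $z$
can occur only at the ends, and
\[
c(y+z)=1+2z+2\sum_{m\ge1}(1+z)y^m(1+z)=\exp(z)\,c(y)\exp(z).
\]
Induction on $i$ gives $\sigma(x)=c(x)$.\qed
\end{example}

For singular $\lambda$ in an exceptional group, we have not determined whether
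a sequence satisfying \eqref{e:key} can always be reordered to make
$\caO\mapsto Q_\caO$ injective. Theorem \ref{t:main} applies in either case.

\end{document}
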